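# Exact superglass states of interaction-blockaded bosons on a triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a superglass exists in disorder-free models of identical hard-core bosons on a triangular lattice. For the soft-shoulder model in which Angelone, Mezzacapo and Pupillo observed this phase numerically, we construct exponentially many exact superglass eigenstates in the strong-coupling limit, at every density. Their superflow runs along channels, and their superfluid fraction and Edwards-Anderson parameter are obtained in closed form. After a local term of Rokhsar-Kivelson type is added, we prove Bose-Einstein condensation and a positive stiffness in all directions, again at every density, with a structure factor that is at most logarithmic in the volume. If the nearest-neighbor repulsion is also removed, such states are exact ground states, and at low density they result from cooling a random classical ground state. At finite interaction strength, the frozen pattern and the condensate survive for a time that diverges with the interaction, uniformly in the system size.

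---

Repulsive bosons in a sufficiently strong random potential lose their superfluidity and form a Bose glass [1]. Simulations of rapidly cooled ⁴He suggested a different possibility: a clean system may freeze into an amorphous structure of its own making and still carry a superflow [2]. Such a state is called a *superglass* (SG).

Superglasses have since been found, numerically or in mean-field theory, on random graphs [3] and with random couplings [4]. Biroli, Chamon and Zamponi [5] constructed a clean continuum model with a hard-sphere Jastrow ground state. Its glassiness is inherited from that of classical hard spheres, which is itself unproved. Angelone, Mezzacapo and Pupillo [6] gave quantum Monte Carlo evidence for a SG on a regular triangular lattice with soft-shoulder interactions, and related quenches were later studied on the square lattice [7]. Those states are out of equilibrium. The absence of Bragg peaks is extrapolated from finite sizes, and Monte Carlo time does not determine a physical lifetime. We know of no proof of a SG in a clean finite-dimensional lattice model.

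Here we give such a proof. At strong coupling, energy conservation immobilizes certain clusters, while isolated bosons move between them. Freezing of this kind is familiar from Hilbert-space fragmentation [8–10]. We show that the frozen component can be amorphous while the mobile one is superfluid, and we control both in the thermodynamic limit. All proofs are in the Supplementary Material (SM).

We consider hard-core bosons on a triangular torus with $N=L^2$ sites, $L$ a multiple of 12, and unit lattice spacing:

$$
H=-t\sum_{\langle xy\rangle}\sigma_{xy}+VQ+\lambda\sum_{\langle xy\rangle}F_{xy},\qquad \sigma_{xy}=b_x^\dagger b_y+b_y^\dagger b_x. \tag{1}
$$

Here $t,V>0$, and $Q$ counts interacting pairs. For the *flat shoulder* these are the pairs at distance $1$, $\sqrt3$ or $2$. For the *hollow shoulder* they are the pairs at distance $\sqrt3$ or $2$. A hop is *resonant* if it conserves $Q$. The local diagonal operator $F_{xy}$ projects on the configurations that allow a resonant hop across the bond $xy$. The flat shoulder with $\lambda=0$ is the model of Ref. [6], with $r_c=2$.

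For $V/t\to\infty$ only resonant hops survive, and the dynamics is generated by

$$
H_0=VQ+\sum_{\langle xy\rangle}F_{xy}\,(\lambda-t\sigma_{xy}). \tag{2}
$$

Theorem 3 below makes this precise. A *sector* $\mathcal C$ is a maximal set of configurations connected by resonant hops. By the Perron-Frobenius theorem, $H_0$ has a unique lowest state $\Psi_{\mathcal C}$ in each sector. A particle is *frozen* if its site is occupied throughout the sector.

We use the observables of Ref. [6]. For $N_b=\rho N$ bosons, the Edwards-Anderson parameter and the structure factor are

$$
\tilde q_{EA}=\frac{\sum_x(\langle n_x\rangle-\rho)^2}{N\rho(1-\rho)},\qquad S(\mathbf k)=\frac{\langle|\rho_{\mathbf k}|^2\rangle}{N},\qquad \rho_{\mathbf k}=\sum_x e^{i\mathbf k\cdot\mathbf r_x}n_x .
$$

Let $E(\mathbf A)$ be the lowest energy in the sector when a hop by $\boldsymbol\delta$ carries the phase $e^{i\mathbf A\cdot\boldsymbol\delta}$. The superfluid fraction along a unit vector $\mathbf e$ and the condensate fraction are

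$$
\rho_s(\mathbf e)=\frac{\partial_A^2E(A\mathbf e)|_{A=0}}{3tN_b},\qquad n_0=\frac{\sum_{x,y}\langle b_x^\dagger b_y\rangle}{NN_b}. \tag{3}
$$

The average $\rho_s$ of $\rho_s(\mathbf e)$ over the two axes is the zero-temperature limit of the winding-number estimator [6,11], taken within the sector.

Throughout, $c$ and $C$ denote positive constants independent of $L$. We call a probability distribution on sectors a *superglass ensemble* if, with probability tending to one as $L\to\infty$, the state $\Psi_{\mathcal C}$ satisfies

$$
\tilde q_{EA}\ge c,\qquad \rho_s\ge c,\qquad \max_{\mathbf k\ne0}S(\mathbf k)/N\to0,
$$

and if these states realize at least $e^{cN}$ different frozen patterns. The randomness lies only in the choice of state, never in the Hamiltonian.

Our first result needs no modification of the interaction of Ref. [6].

**Theorem 1.** *Take the flat shoulder and $\lambda=0$. For every $\rho\in(0,1)$, $H_0$ has a superglass ensemble of limiting density $\rho$. For any integer $w\ge11$ with $(w-19/4)/(w+7)>\rho$, it can be chosen so that*

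$$
\rho_s\to\frac1{2\pi(4w-19)},\qquad \tilde q_{EA}\to1-\frac{3}{4(4w-19)(1-\rho)}, \tag{4}
$$

*and $\max_{\mathbf k\neq0}S(\mathbf k)/N\le CN^{-1/2}\log N$.*

At the density $\rho=13/36$ of Ref. [6], the choice $w=12$ gives $\rho_s=1/(58\pi)$ and $\tilde q_{EA}\simeq0.96$. These states consist of randomly placed, randomly bent walls, each enclosing a channel of mobile bosons. The mechanism resembles superflow along dislocation cores in helium [12]. The flow is along one axis only, and we claim no condensate for these states.

A fully two-dimensional SG can be established at $\lambda=t$. This is a Rokhsar-Kivelson point [13], a device also used in Ref. [5]. Every term $tF_{xy}(1-\sigma_{xy})$ is then nonnegative and annihilates the equal-amplitude superposition of any sector. Hence

$$
\Psi_{\mathcal C}=|\mathcal C|^{-1/2}\sum_{\eta\in\mathcal C}|\eta\rangle, \tag{5}
$$

and this state has the lowest energy among all states with its value of $Q$.

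**Theorem 2.** *Let $\lambda=t$.*

*(a) For the flat shoulder and every $\rho\in(0,1)$, $H_0$ has a superglass ensemble of limiting density $\rho$.*

*(b) For the hollow shoulder, draw a classical ground state $\eta$ (that is, $Q=0$) with probability proportional to $z^{|\eta|}$. Cool it by applying $e^{-\beta H_0}$ with $\beta\to\infty$. For every sufficiently small fixed $z>0$, the outcomes form a superglass ensemble of exact ground states of $H_0$.*

*In both cases, with probability tending to one,*

$$
n_0\ge c,\qquad \min_{\mathbf e}\rho_s(\mathbf e)\ge c,\qquad \max_{\mathbf k\ne0}S(\mathbf k)\le C\log N. \tag{6}
$$

*In case (b), the lower bounds in Eq. (6) are independent of $z$.*

In case (b) no pattern is prepared by hand. Triangles of three bosons occur spontaneously in the initial configuration and can never move, while the isolated bosons condense around them. Since the result is a ground state, there is no crystal of lower energy into which it could decay.

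The last result concerns real-time evolution under the full Hamiltonian.

**Theorem 3.** *Let $V\ge t\ge|\lambda|$, and let an eigenstate of $H_0$ evolve under $H$ for a time $\tau$. For any operator $O$ acting on at most two sites, however far apart,*

$$
|\langle O\rangle_\tau-\langle O\rangle_0|\le C\|O\|\,\frac tV\,(1+t\tau)^3, \tag{7}
$$

*where $C$ is an absolute constant.*

The quantities $\tilde q_{EA}$, $n_0$ and $S(\mathbf k)/N$ are built from such expectation values. They are therefore nearly unchanged for $t\tau\ll(V/t)^{1/3}$, at any system size.

These results have definite limits. They concern zero temperature and strong coupling, and do not cover the values $V/t\approx5$ and $T>0$ simulated in Ref. [6]. The states of Theorems 1 and 2(a) are constructed and have a large interaction energy. We do not show that a thermal quench selects them. Theorem 2 requires a tuned multi-site term and a dilute mobile component, with constants that we have not optimized. Finally, the ensemble of Theorem 2(b) is the outcome of cooling, not the Gibbs state, which at $T=0$ would weight all ground states equally.

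In conclusion, superfluidity and frozen amorphous order provably coexist in clean, isotropic, finite-range models of a single bosonic species. Rydberg-dressed lattice gases have now reached the regime of constrained motion [14], and site-resolved preparation could test the frozen walls of Theorem 1. The main open problem is to prove condensation for $\lambda<t$, and in particular for $\lambda=0$.

---

# Supplementary Material to "Exact superglass states of interaction-blockaded bosons on a triangular lattice"

*We give a criterion for a cluster to be frozen and a construction of nonperiodic packings. We then solve the channel states of Theorem 1, derive Theorem 2 from a percolation estimate, and prove the lifetime bound of Theorem 3.*

## Geometry and frozen boundaries

A site $x=(x_1,x_2)\in\mathbb Z^2$ has position $\mathbf r_x=(\sqrt3x_1/2,\;x_2-x_1/2)$. Its neighbors differ from it by $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. From now on, distance means graph distance, $|x|=\max(|x_1|,|x_2|,|x_1-x_2|)$. The ball $B_r(x)$ is a hexagon with $|B_r|=3r^2+3r+1$ sites. The flat shoulder acts at distances 1 and 2, and the hollow shoulder at distance 2.

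The torus is obtained by identifying sites that differ by $(L,L/2)$ or $(0,L)$. Its Cartesian periods are $\mathbf P_1=(\sqrt3L/2,0)$ and $\mathbf P_2=(0,L)$. We take $L$ large throughout.

A site is *free* for a configuration $\xi$ if it is at distance at least 3 from all particles of $\xi$. A bond is free if both its ends are. A *monomer* is a particle whose site is free for the remaining particles. For either shoulder, the hop of a monomer is resonant exactly when it remains a monomer.

A *zigzag* is a function $h:\mathbb Z\to\mathbb Z$ whose increments $s_a=h(a+1)-h(a)$ equal 0 or 1, in runs of length at least three. It defines a layer index $u(x)=x_2-h(x_1)$, which changes by at most one along any bond.

**Lemma 1.** *Take the flat shoulder and a configuration consisting of a set $W$ and any number of monomers. Let $x\in W$ have a neighbor $y\notin W$. Suppose that, up to a lattice symmetry, $W$ coincides on $B_2(x)\cup B_2(y)$ with a region $\{u\le0\}$. Then the hop $x\to y$ is not resonant.*

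*Proof.* We have $u(x)=0$ and $u(y)=1$. For a site $v$ with $u(v)\in\{0,1\}$, let $m(v)$ be the number of sites of $\{u\le0\}$ in $B_2(v)$.

In the columns $v_1+j$, $j=-2,\dots,2$, this ball starts at height $v_2+\beta_j$, with $\beta_j=-2,-2,-2,-1,0$. Column $j$ therefore contributes $h(v_1+j)-h(v_1)-u(v)-\beta_j+1$ sites. Summing,

$$
m(v)=12-5u(v)+K(v_1),\qquad K(a)=\sum_{j=-2}^2[h(a+j)-h(a)]. \tag{S1}
$$

Moreover $K(a)-K(a+1)=5s_a-\Sigma_a$, where $\Sigma_a=\sum_{j=-2}^2s_{a+j}$. At least three terms of $\Sigma_a$ equal $s_a$.

Three types of hop raise $u$:

- The step $(0,1)$ gives $m(x)-m(y)=5$.
- The step $(1,1)$ from column $a$, with $s_a=0$, gives $m(x)-m(y)=5-\Sigma_a\ge3$.
- The step $(-1,0)$ into column $a$, with $s_a=1$, gives $m(x)-m(y)=\Sigma_a\ge3$.

The particle thus loses at least three partners in $W$. It can gain monomers only in $B_2(y)\setminus B_2(x)$. This set is a path of five sites, which holds at most two monomers. Hence $Q$ decreases. ∎

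The lemma applies to every boundary bond of a filled hexagon $B_R$ with $R\ge5$, provided the rest of $W$ is at distance at least 4 from it. Indeed, $B_2(x)\cup B_2(y)$ then extends beyond at most two adjacent sides of the hexagon. The corresponding wedge is $\{u\le0\}$ with $h(a)=\min(a,0)$.

## Dense packings without periodicity

The following is a variant of Matérn thinning.

**Lemma 2.** *Let $\mathcal L$ be a sublattice of $\mathbb Z$ or $\mathbb Z^2$ with minimal distance $\ell$ and density $\nu_{\mathcal L}$, and let $\nu<\nu_{\mathcal L}$. Mark sites independently with probability $p$. There is a translation-invariant rule of finite range that turns the marks into a set of centers at mutual distance at least $\ell$. The density of centers is continuous in $p$, vanishes at $p=0$, and exceeds $\nu$ for some $p$.*

*Proof.* For each mark $m$ and each $v\in\mathcal L$ with $|v|\le D$, declare $m+v$ a center if no other mark lies within distance $|v|+\ell$ of it.

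Centers from the same mark are at least $\ell$ apart. Centers $x,x'$ from different marks $m,m'$ satisfy

$$
|x-m'|>|x-m|+\ell,\qquad |x'-m|>|x'-m'|+\ell .
$$

Adding these inequalities and using the triangle inequality gives $|x-x'|>\ell$.

The density of centers is $\sum_{v\in\mathcal L,\,|v|\le D}\,p(1-p)^{|B_{|v|+\ell}|-1}$. For $D\to\infty$ followed by $p\to0$, this Riemann sum tends to $\nu_{\mathcal L}\int_0^\infty e^{-s}ds=\nu_{\mathcal L}$. A large finite $D$ therefore suffices. ∎

We also use McDiarmid's inequality [15]. If a function of $n$ independent variables changes by at most $b$ when one of them is changed, it deviates from its mean by more than $r$ with probability at most $2e^{-2r^2/(nb^2)}$.

## Superglass with two-body interactions: proof of Theorem 1

### Walls and channels

Call a zigzag *admissible* if $h(a+L)=h(a)+L/2$ and $|h(a)-a/2|\le2$. Concatenating the increment blocks $000111$ and $111000$ shows that there are at least $2^{L/6}$ of them. Attach an independent, uniformly chosen admissible zigzag $h_y$ to each $y\in\mathbb Z_L$.

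By Lemma 2, choose centers in $\mathbb Z_L$ with spacing at least $w+7$ and density $\nu=\rho/(w-19/4)$. For each center $y$, set $u=x_2-y-h_y(x_1)$ and build a *wall* by filling the layers

$$
u=0,1,2\qquad\text{and}\qquad u=8,\dots,w-1 .
$$

Place $M=L/4$ monomers in the layer $u=5$, which we call the *channel*.

Two admissible zigzags differ by at most 4 in each column. Every wall is thus bordered on both sides by at least three empty layers, measured with its own zigzag. Each filled band is at least three layers thick. Lemma 1 applies to all boundaries, using inversion for the lower ones, so all walls are frozen.

Sites with $u=5$ are free for the walls, whereas sites with $u=4$ or $6$ are not. The monomers are therefore confined to the channel. It is a ring with one site per column, and the distance between two of its sites equals their distance along the ring. Each channel thus holds $M$ hard rods with minimal spacing 3, and different channels are independent.

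### Superfluid fraction

The vertical component of $\mathbf A$ is a pure gauge in a channel. The horizontal component gives a phase $\theta=\sqrt3A/2$ per hop. The ground state of a channel is unique at $\theta=0$, so it is invariant under rotations of the ring for small $\theta$.

We use the standard reduction of hard rods to point particles [16]. A rotation-invariant wave function depends only on the cyclic sequence of spacings. Subtracting 2 from every spacing turns its eigenvalue equation into that of $M$ hard-core bosons on $L'=L-2M=L/2$ sites, with the same phase per hop. The Jordan-Wigner transformation then gives the channel energy

$$
-2t\cos\theta\,\frac{\sin(\pi M/L')}{\sin(\pi/L')}=-\frac{2t\cos\theta}{\sin(2\pi/L)}. \tag{S2}
$$

With $J$ walls we have $N_b=JL(w-19/4)$, and $J/L\to\nu$ by McDiarmid's inequality. The density therefore tends to $\rho$. Equations (3) and (S2) give $\rho_s(\hat{\mathbf y})=0$ and

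$$
\rho_s(\hat{\mathbf x})=\frac{1}{2L\sin(2\pi/L)\,(w-19/4)}\;\longrightarrow\;\frac1{\pi(4w-19)} .
$$

Averaging over the two axes yields the first part of Eq. (4).

### Glassy order and absence of Bragg peaks

The mean occupation is 1 on the walls, $1/4$ on the channels and 0 elsewhere. Hence $\sum_x\langle n_x\rangle^2=N_b-3JL/16$, which yields the second part of Eq. (4). This limit is positive because $1-\rho>47/[4(w+7)]$.

The ensemble average of $\langle n_x\rangle$ equals $\rho$ at every site, because the centers are translation invariant and each wall has the same content in every column. So $\langle\rho_{\mathbf k}\rangle$ averages to zero for $\mathbf k\ne0$.

This quantity is a function of $L$ independent pairs (mark, zigzag), each of which changes it by at most $CL$. McDiarmid's inequality and a union bound give $|\langle\rho_{\mathbf k}\rangle|^2\le CL^3\log L$ for all $\mathbf k\ne0$, with probability tending to one. The quantum variance of $\rho_{\mathbf k}$ is a sum over independent channels and is at most $JM^2\le L^3$. Thus $S(\mathbf k)/N\le C(\log L)/L$.

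Given the centers, each frozen pattern has probability at most $2^{-JL/6}$. With $J\ge cL$, a set of patterns of probability close to one must contain at least $e^{cN}$ of them. ∎

## Superglass with a condensate: proof of Theorem 2

### The two ensembles

In each case we define a measure $\mu$ on configurations that is constant on every sector, and give $\mathcal C$ the probability $\mu(\mathcal C)$.

*Case (a).* Choose $R\ge5$ with $|B_R|/|B_{R+3}|>\rho$. Translates of $B_{R+3}$ tile the lattice, with centers on a sublattice of minimal distance $2R+7$. Apply Lemma 2 to this sublattice, and place a filled hexagon $B_R$, an *island*, on every center. Given the islands, add monomers with weight $z$ each, where $z<\rho/2$ is small.

By continuity, $p$ can be chosen for each $L$ so that the mean density is exactly $\rho$. The islands then have mean density at least $\rho/2$. They are frozen by Lemma 1, so $\mu$ is constant on sectors.

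*Case (b).* Let $\mu(\eta)\propto z^{|\eta|}$ on the configurations with $Q=0$. Two occupied neighbors of a particle cannot be at distance 2, so they are adjacent. The connected clusters are therefore monomers, adjacent pairs and elementary triangles, at mutual distance at least 3.

A particle of a triangle could hop resonantly only to a site adjacent to all three vertices, and no such site exists. Triangles are thus frozen. Cooling $|\eta\rangle$ produces the state (5) of its sector. This state has zero energy and is a ground state, since $H_0\ge0$.

In both cases $\mu$ is translation invariant. Given the islands, which are absent in case (b), it is a hard-core gas of small clusters with activities at most $z$. Two properties follow directly. Any $j$ specified small clusters are all present with conditional probability at most $z^j$. Also,

$$
\mu(\xi+x)=z\,\mu(\xi)\quad\text{if $x$ is free for $\xi$}. \tag{S3}
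$$

### Density fluctuations

We use the Kotecký-Preiss theorem [17] in the following form. Suppose each cluster is incompatible with at most $\Delta$ clusters, itself included, and all complex activities have modulus at most $1/(e\Delta)$. Then the logarithm of the partition function is analytic, and it changes by at most 1 when one activity is set to zero.

Let $X=\sum_\alpha f_\alpha 1_\alpha$, where $1_\alpha$ indicates the presence of the small cluster $\alpha$ and $f_\alpha$ is real with $|f_\alpha|\le3$. For small $z$, the function $g(\zeta)=\log\mathbb E[e^{\zeta X}\,|\,\text{islands}]$ is analytic and bounded by $CN$ for $|\zeta|\le1$. Cauchy's estimate gives

$$
|g(\zeta)-\zeta g'(0)|\le CN|\zeta|^2\qquad(|\zeta|\le1/2).
$$

By Chernoff's bound, $X$ lies within $C\sqrt{N\log N}$ of its conditional mean $g'(0)$, except with probability $N^{-6}$.

In case (a), changing one mark switches a bounded number of activities on or off. This changes $g$, and hence $g'(0)$, by a bounded amount. McDiarmid's inequality then controls both $g'(0)$ and the direct contribution of the islands, with the same accuracy.

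We apply these bounds to the real and imaginary parts of each $\rho_{\mathbf k}$, to $N_b$, and to the number $N_f$ of particles in islands or triangles. Except with probability $CN^{-5}$, both $N_b$ and $N_f$ are within $C\sqrt{N\log N}$ of their means, and

$$
\max_{\mathbf k\ne0}|\rho_{\mathbf k}|^2\le CN\log N,\qquad N_f\ge cN. \tag{S4}
$$

For the last bound in case (b), note that a given triangle is present with probability at least $z^3(1-Cz)$. In that case we also have $N_b\le3zN$.

### Percolation of the free bonds

A *dual path* is a self-avoiding path through adjacent elementary triangles. Each step crosses one bond. We say that an object *blocks* a bond if it lies within distance 2 of one of its ends.

Bonds blocked by different islands never lie on the same triangle. A dual path therefore crosses at most $6|B_{R+2}|$ island-blocked bonds in a row. So there is $\kappa>0$ such that every dual path of $n\ge L/2$ steps crosses at least $2\kappa n$ bonds not blocked by islands. In case (b) we take $\kappa=1/2$.

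Call a configuration *open* if every dual path of $n\ge L/2$ steps crosses at least $\kappa n$ free bonds. Removing a particle preserves this property.

There is an absolute constant $K_0$ such that each small cluster blocks at most $K_0$ bonds, and each bond can be blocked by at most $K_0$ small clusters. If a given path violates the condition, at least $\kappa n/K_0$ out of at most $K_0n$ possible clusters are present. This has probability at most $2^{K_0n}z^{\kappa n/K_0}$, which is below $4^{-n}$ for small $z$. There are at most $3N2^n$ dual paths of $n$ steps. Hence

$$
\epsilon:=\mu(\text{not open})\le6N\,2^{-L/2}. \tag{S5}
$$

Let $\Gamma(\xi)$ be the union of those components of the graph of free bonds that contain a noncontractible loop. It can only shrink when particles are added. Put $\gamma=\kappa^2/72$. The next lemma is a torus version of the classical conductivity bound for percolation [18].

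**Lemma 3.** *If $\xi$ is open, then $\Gamma(\xi)$ is connected and has at least $\gamma N$ sites. For every unit vector $\mathbf e$ and every real function $f$ on the sites,*

$$
\sum_{\langle xy\rangle\subset\Gamma(\xi)}\omega_{xy}^2\ge\tfrac32\gamma N,\qquad \omega_{xy}=\mathbf e\cdot\boldsymbol\delta_{xy}+f(y)-f(x). \tag{S6}
$$

*Proof.* Choose $j$ such that $P=|\mathbf e\cdot\mathbf P_j|\ge L/2$. Cut the torus along a shortest lattice loop with period $\mathbf P_j$, obtaining a cylinder. On its universal cover, $\omega$ is the increment of $\varphi(x)=\mathbf e\cdot\mathbf r_x+f(x)$, which changes by $\pm P$ in one turn.

For $s\in[0,P)$, let $E_s$ be the set of bonds $xy$ for which the interval between $\varphi(x)$ and $\varphi(y)$ meets $s+P\mathbb Z$. Every loop that winds around the cylinder uses a bond of $E_s$. By planar duality, some dual path joins the two ends of the cylinder and crosses only bonds of $E_s$. It has at least $L/2$ steps, so $E_s$ contains at least $\kappa L/2$ free bonds.

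A bond belongs to $E_s$ for a set of $s$ of measure at most $|\omega_{xy}|$. Integrating over $s$, and then applying the Cauchy-Schwarz inequality to at most $3N$ bonds, gives

$$
\sum_{\rm free}|\omega_{xy}|\ge\frac{\kappa N}4,\qquad \sum_{\rm free}\omega_{xy}^2\ge\frac{\kappa^2N}{48}=\tfrac32\gamma N .
$$

On a component with only contractible loops, $f$ can be chosen to make $\omega$ vanish. The bound therefore holds for $\Gamma$ alone.

If the periods of all free loops were parallel, we could take $\mathbf e$ orthogonal to them and make $\omega$ vanish on all free bonds, a contradiction. So there are two free loops with independent periods. They intersect each other, and every noncontractible loop intersects one of them. Thus $\Gamma$ is connected.

Finally, for $f=0$ the sum in Eq. (S6) is at most $\frac32|\Gamma|$, which gives $|\Gamma|\ge\gamma N$. ∎

### Number of delocalized particles

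Call a monomer $x$ of $\eta$ *delocalized* if $x\in\Gamma(\eta-x)$, and let $\mathcal M(\eta)$ count such monomers. Since $\Gamma$ shrinks when particles are added, $\mathcal M(\xi+x)\le\mathcal M(\xi)+1$ for every free site $x$.

Put $\pi_j=\mu(\mathcal M\le j)$. Sum Eq. (S3) over all open $\xi$ with $\mathcal M(\xi)\le j$ and all $x\in\Gamma(\xi)$. Each resulting $\eta=\xi+x$ has $\mathcal M(\eta)\le j+1$ and arises at most $j+1$ times. Therefore

$$
z\gamma N(\pi_j-\epsilon)\le(j+1)\,\pi_{j+1}.
$$

As long as $j+1\le z\gamma N/2$, this gives $\pi_j\le\epsilon+\pi_{j+1}/2$. Iterating,

$$
\mu(\mathcal M\le m_0)\le2\epsilon+2^{1-m_0},\qquad m_0=z\gamma N/4. \tag{S7}
$$

Call $\eta$ *typical* if it is open, has $\mathcal M>m_0$, and obeys the density bounds derived above, including Eq. (S4). For large $N$, atypical configurations have probability at most $N^{-4}$.

Because $\mu$ is constant on sectors, Markov's inequality shows that the fraction of atypical configurations in $\mathcal C$ is at most $N^{-2}$, except for sectors of total probability at most $N^{-2}$. From now on we fix a sector that is not exceptional.

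### Condensate and stiffness

If $\eta\in\mathcal C$ is typical and $x$ is delocalized, that monomer can be moved by resonant hops to any site of $\Gamma(\eta-x)$. All these configurations lie in $\mathcal C$. Since all amplitudes in Eq. (5) are equal and positive,

$$
n_0\ge\frac1{NN_b|\mathcal C|}\sum_{\eta\ \rm typical}\ \sum_{x\ \rm deloc.}|\Gamma(\eta-x)|\ \ge\ (1-N^{-2})\frac{\gamma m_0}{N_b}. \tag{S8}
$$

This is the Penrose-Onsager argument [19], restricted to moves that stay within one sector.

On the sector, the quadratic form of $H_0-VQ$ in the presence of $\mathbf A$ is $t\sum|\psi(\eta')-e^{i\mathbf A\cdot\boldsymbol\delta}\psi(\eta)|^2$. The sum runs over unordered pairs $\{\eta,\eta'\}$ related by a resonant hop $\boldsymbol\delta$. The lowest state is nondegenerate, hence analytic at $A=0$. We write it as $\psi=1+A\psi_1+O(A^2)$ and keep only the imaginary part of each first-order term. This gives

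$$
\rho_s(\mathbf e)\ge\frac{2}{3N_b|\mathcal C|}\min_G\sum_{\{\eta,\eta'\}}\big[\mathbf e\cdot\boldsymbol\delta+G(\eta')-G(\eta)\big]^2, \tag{S9}
$$

where $G$ is a real function on $\mathcal C$.

We bound this minimum by holding all particles but one fixed, as Spohn did for tracer diffusion [20]. Each pair determines its background $\xi=\eta\cap\eta'$, so different backgrounds contribute disjoint sets of terms.

Consider the backgrounds $\xi=\eta-x$ with $\eta$ typical and $x$ delocalized. Each arises from at most $N$ choices of $(\eta,x)$, so there are at least $(1-N^{-2})|\mathcal C|m_0/N$ of them. Each is open. Lemma 3 with $f(y)=G(\xi+y)$ shows that each contributes at least $\frac32\gamma N$ to the sum. Hence

$$
\rho_s(\mathbf e)\ge(1-N^{-2})\frac{\gamma m_0}{N_b}\qquad\text{for all }\mathbf e. \tag{S10}
$$

The bounds (S8) and (S10) stay positive as $N\to\infty$. In case (b), $N_b\le3zN$ gives $\gamma m_0/N_b\ge\gamma^2/12$, independently of $z$.

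### Glassy order

Frozen sites have $\langle n_x\rangle=1$, so $\tilde q_{EA}\ge(1-\rho)N_f/N_b\ge c$. Averaging $|\rho_{\mathbf k}|^2$ over the sector and using Eq. (S4) gives $S(\mathbf k)\le C\log N+1/N$ for all $\mathbf k\ne0$.

It remains to count the patterns. In case (b), a pattern of $j\ge cN$ triangles has probability at most $z^j$. In case (a), choose $cN$ sites separated by more than twice the range of the rule in Lemma 2. The events that these sites are centers are independent, with probabilities bounded away from 0 and 1. In both cases each pattern has probability at most $e^{-cN}$, so at least $e^{cN}$ patterns occur among the nonexceptional sectors. ∎

## Lifetime at finite $V/t$: proof of Theorem 3

We use the first step of the standard prethermal construction [21]. Write $H=VQ+T$. Split each bond term of $T$ into local parts that change $Q$ by a definite integer $q$, so that $T=\sum_qT_q$ and $[Q,T_q]=qT_q$. Then $H_0=VQ+T_0$. Define

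$$
T'=T-T_0,\qquad Y=\sum_{q\ne0}\frac{T_q}{qV}.
$$

The operator $Y$ is anti-Hermitian, and $[Y,VQ]=-T'$. It follows that

$$
e^YHe^{-Y}=H_0+\mathcal R,\qquad \mathcal R=\int_0^1e^{sY}\big([Y,T]-(1-s)[Y,T']\big)e^{-sY}ds. \tag{S11}
$$

The Lieb-Robinson bound [22] states that a finite-range generator of local strength $J$, acting for a time $s$, spreads a local operator over a distance $O(1+Js)$, up to exponentially decaying tails. Applied to $Y$, it shows that $\mathcal R$ is a sum over bonds of terms of norm $O(t^2/V)$ with exponential tails.

Let $O(s)=e^{iH_0s}Oe^{-iH_0s}$. The operator $Q$ commutes with $T_0$ and is a sum of commuting terms of range 2. The spreading velocity of $O(s)$ is therefore $O(t)$, independently of $V$. Summing over the two discs of radius $O(1+ts)$ around the sites of $O$ gives

$$
\|[Y,O(s)]\|\le C\|O\|\frac tV(1+ts)^2,\qquad \|[\mathcal R,O(s)]\|\le C\|O\|\frac{t^2}V(1+ts)^2 .
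$$

Now insert $e^{iH\tau}=e^{-Y}e^{i(H_0+\mathcal R)\tau}e^Y$. We remove in turn the inner conjugation by $e^Y$, the term $\mathcal R$ (by Duhamel's formula), and the outer conjugation. The result is

$$
\|e^{iH\tau}Oe^{-iH\tau}-O(\tau)\|\le\|[Y,O]\|+\int_0^\tau\|[\mathcal R,O(s)]\|\,ds+\|[Y,O(\tau)]\| .
$$

The right-hand side is at most $C\|O\|(t/V)(1+t\tau)^3$. In an eigenstate of $H_0$ the expectation of $O(\tau)$ does not depend on $\tau$, which proves Eq. (7). ∎
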